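\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\varphi}

\title{A short proof that marginals detect convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Figalli and Jerison: a bounded set is convex if its marginals onto hyperplanes have convex support and are uniformly Lipschitz away from the boundary of the support. The proof uses no geometric measure theory, and it shows that their assumption of finite perimeter can be dropped.
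\end{abstract}

\section{Introduction}

Let $n\geq 2$. For $\ee\in\Sp^{n-1}$ we write $\pi_\ee$ for the orthogonal projection of $\R^n$ onto $\ee^\perp$. The marginal onto $\ee^\perp$ of a bounded, compactly supported Borel function $u$ is
$$
P_\ee u(x):=\int_\R u(x+t\ee)\,dt,\qquad x\in\ee^\perp,
$$
and the marginals of a bounded Borel set $E\subset\R^n$ are the functions $w_\ee:=P_\ee\one_E$. Convex sets have log-concave marginals, and it is natural to ask for a converse. Falconer \cite{F} proved that a compact set of positive measure is convex if all its Steiner symmetrizations are convex. Figalli and Jerison \cite{FJ} discovered that, for sets of finite perimeter, no concavity of the marginals is needed: convex support and interior Lipschitz bounds are enough. (See \cite{K} for a survey.)

In this note we give a much shorter proof of their theorem, valid for all bounded Borel sets. As in \cite{FJ}, we put
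$$
A_\ee:=\{w_\ee>0\}\subset\ee^\perp,\qquad A_\ee^\delta:=\{x\in A_\ee:\operatorname{dist}(x,\partial A_\ee)\geq\delta\}.
$$
Both ``a.e.\ $\ee$'' and $d\ee$ refer to surface measure on $\Sp^{n-1}$.

\begin{theorem}\label{thm:main}
Let $E\subset\R^n$ be a bounded Borel set such that, for a.e.\ $\ee$, the set $A_\ee$ is convex and $w_\ee$ is locally Lipschitz in its interior. Assume that to each $\delta>0$ there corresponds a constant $C_\delta$ for which
$$
|\nabla w_\ee|\leq C_\delta\quad\text{a.e.\ in }A_\ee^\delta,\qquad\text{for a.e.\ }\ee.
$$
Then $E$ differs from a convex set by a set of measure zero.
\end{theorem}

The same argument yields:

\begin{corollary}\label{cor:log}
A bounded Borel set whose marginal $w_\ee$ is log-concave for a.e.\ $\ee$ differs from a convex set by a set of measure zero.
\end{corollary}

When $E$ has finite perimeter, these are Theorem 1.1 and Corollary 1.2 of \cite{FJ}. The authors of that paper expected this hypothesis to be unnecessary; we know of no earlier proof of that fact.

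\medskip

We borrow from \cite{FJ} the idea of mollifying $\one_E$ and studying its $H^{1/2}$ norm inside the convex hull of $E$. For compactly supported Lipschitz functions $u,v:\R^n\to\R$, this norm and its scalar product are given by the convergent integral
\begin{equation}\label{eq:product}
\langle u,v\rangle:=\int_{\R^n}\int_{\R^n}\frac{\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr)}{|x-y|^{n+1}}\,dx\,dy,
\qquad \|u\|^2:=\langle u,u\rangle.
\end{equation}
The proof in \cite{FJ} shows that the squared norm of the mollification $\var_\e$ is comparable to $|\log\e|$ times the perimeter, using blow-ups at the reduced boundary and a covering argument for the lower bound. It localizes the norm in the plane by a computation with distributional kernels, passes to weak limits of measures, and reaches higher dimensions by slicing. Finite perimeter matters there: Hernandez \cite{H} found sets of infinite perimeter with $\liminf_{\e\to0}\|\var_\e\|^2/|\log\e|=0$.

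Our strategy requires none of these steps. We use two known facts, each proved below in a few lines: a characteristic function with finite $H^{1/2}$ norm on a ball is constant there, and $\langle u,v\rangle$ is, up to a constant, the average of the $H^1$ scalar products of the marginals. Azzam, Hickman and Li \cite[Theorem 2]{AHL} combined the global forms of these facts to show that the marginals of a bounded planar set of positive measure cannot be uniformly Lipschitz on the whole line. In Theorem \ref{thm:main} nothing is assumed near $\partial A_\ee$, so the whole problem is to localize. We do this by pairing $\var_\e$ with the single test function
$$
(\chi-\var_\e)_+,
$$
where $\chi$ is a cut-off. The marginals of this function vanish wherever we have no control on $w_\ee$, and a bound on its norm, independent of $\e$, follows in one line. Truncations of this kind are a standard device in De Giorgi's method; see \cite{CCV} for their use with nonlocal energies.

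\medskip

Sections \ref{sect:constant} and \ref{sect:marginals} recall the two known facts. Section \ref{sect:proof} contains the localization and the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:log}.

\section{A criterion for a function to be constant}\label{sect:constant}

The next lemma comes from work of Bourgain, Brezis and Mironescu, see \cite[Proposition 1]{B}. Its proof by subdividing segments is not new either; for elementary arguments of this type see \cite{DMS,R}.

\begin{lemma}\label{lem:constant}
Let $B\subset\R^n$ be a ball. A Borel function $u:B\to\R$ satisfying
$$
\int_B\int_B\frac{|u(x)-u(y)|}{|x-y|^{n+1}}\,dx\,dy<\infty
$$
is equal a.e.\ to a constant.
\end{lemma}

\begin{proof}
Let $I(s)$ be the same integral restricted to $|x-y|<s$. By dominated convergence, $I(s)\to0$ as $s\to0$. The midpoint $z=(x+y)/2$ lies in $B$, and
$$
|u(x)-u(y)|\leq|u(x)-u(z)|+|u(y)-u(z)|.
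$$
By symmetry, the two terms on the right give equal integrals. In the first we fix $x$ and change variable from $y$ to $z$. Since $dy=2^n\,dz$ and $|x-y|=2|x-z|$, we get
$$
I(s)\leq 2\cdot\frac{2^n}{2^{n+1}}\,I(s/2)=I(s/2).
$$
Iterating, $I(s)=0$ for every $s>0$. Hence $u(x)=u(y)$ for a.e.\ $(x,y)\in B\times B$.
\end{proof}

\section{Computing the scalar product from the marginals}\label{sect:marginals}

The following identity is classical in tomography (compare \cite[Chapter II]{N}, and \cite[Section 3.1]{FJ} for $n=2$).

\begin{lemma}\label{lem:identity}
There is a dimensional constant $c_n>0$ such that, for all compactly supported Lipschitz functions $u,v:\R^n\to\R$,
\begin{equation}\label{eq:identity}
\langle u,v\rangle=c_n\int_{\Sp^{n-1}}\int_{\ee^\perp}\nabla P_\ee u\cdot\nabla P_\ee v\,dx\,d\ee.
\end{equation}
\end{lemma}

\begin{proof}
By polarization we may take $u=v$. Let $\doteq$ denote equality up to a positive dimensional factor. Plancherel's theorem gives
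$$
\|u\|^2\doteq\int_{\R^n}|\hat u(\xi)|^2\int_{\R^n}\frac{|e^{ih\cdot\xi}-1|^2}{|h|^{n+1}}\,dh\,d\xi\doteq\int_{\R^n}|\xi|\,|\hat u(\xi)|^2\,d\xi,
$$
because the inner integral is finite, radial, and homogeneous of degree one in $\xi$. On the other hand, by Fubini's theorem the Fourier transform of $P_\ee u$ is the restriction of $\hat u$ to $\ee^\perp$, so
$$
\int_{\Sp^{n-1}}\int_{\ee^\perp}|\nabla P_\ee u|^2\,dx\,d\ee
\doteq\int_{\Sp^{n-1}}\int_{\ee^\perp}|\xi|^2|\hat u(\xi)|^2\,d\xi\,d\ee
\doteq\int_{\R^n}|\xi|\,|\hat u(\xi)|^2\,d\xi.
$$
For the last step, note that the average over $\ee$ of Lebesgue measure on $\ee^\perp$ is rotation invariant and gives $B_R(0)$ a mass proportional to $R^{n-1}$. It is therefore a multiple of $d\xi/|\xi|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We begin with a local statement.

\begin{lemma}\label{lem:local}
Let $E\subset\R^n$ be a bounded Borel set, $x_0\in\R^n$, and $r,L>0$. If $w_\ee$ is $L$-Lipschitz on $\pi_\ee(B_{3r}(x_0))$ for a.e.\ $\ee$, then $\one_E$ is equal a.e.\ to a constant in $B_r(x_0)$.
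\end{lemma}

\begin{proof}
We write $B_s$ for $B_s(x_0)$. For $0<\e<r$ let $\rho_\e\geq0$ be a standard mollifier supported in $B_\e(0)$, and set $\var_\e:=\one_E\ast\rho_\e$, so that $0\leq\var_\e\leq1$. Since
$$
P_\ee\var_\e(x)=\int_{\R^n}w_\ee\bigl(x-\pi_\ee(z)\bigr)\rho_\e(z)\,dz,
$$
we have $|\nabla P_\ee\var_\e|\leq L$ on $\pi_\ee(B_{2r})$ for a.e.\ $\ee$. If $v$ is a Lipschitz function supported in $B_{2r}$, then $P_\ee v$ is supported in $\pi_\ee(B_{2r})$. Applying \eqref{eq:identity}, the Cauchy--Schwarz inequality, and \eqref{eq:identity} again, we obtain
\begin{equation}\label{eq:dual}
|\langle\var_\e,v\rangle|\leq c_nL\int_{\Sp^{n-1}}\int_{\pi_\ee(B_{2r})}|\nabla P_\ee v|\,dx\,d\ee\leq C\|v\|,
\end{equation}
where $C$ depends only on $n$, $r$, and $L$.

Now fix a Lipschitz function $\chi$ supported in $B_{2r}$ with $\chi=1$ on $B_r$, and take
$$
v_\e:=(\chi-\var_\e)_+,\qquad\text{where }a_+:=\max\{a,0\}.
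$$
This function is Lipschitz, and it is supported in $B_{2r}$ because $\var_\e\geq0$. Using the inequality $(a_+-b_+)^2\leq(a-b)(a_+-b_+)$ in \eqref{eq:product}, and then \eqref{eq:dual}, we find
$$
\|v_\e\|^2\leq\langle\chi-\var_\e,v_\e\rangle\leq\bigl(\|\chi\|+C\bigr)\|v_\e\|.
$$
Thus $\|v_\e\|\leq\|\chi\|+C$. In $B_r$ we have $v_\e=1-\var_\e\to1-\one_E$ a.e.\ as $\e\to0$, so Fatou's lemma gives
$$
\int_{B_r}\int_{B_r}\frac{|\one_E(x)-\one_E(y)|^2}{|x-y|^{n+1}}\,dx\,dy\leq\bigl(\|\chi\|+C\bigr)^2<\infty.
$$
The numerator takes only the values $0$ and $1$, so the square can be omitted and Lemma \ref{lem:constant} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $|E|>0$. Let $F$ be the support of the measure $\one_E\,dx$, and let $\Omega$ be the interior of the convex hull of $F$. The boundary of a convex set has measure zero, so $|E\setminus\Omega|=0$.

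For $p\in F$, $s>0$, and any $\ee$, Fubini's theorem gives
\begin{equation}\label{eq:mass}
\int_{\pi_\ee(B_s(p))}w_\ee\,dx\geq|E\cap B_s(p)|>0.
\end{equation}
Hence $\pi_\ee(F)\subset\overline{A_\ee}$. Whenever $A_\ee$ is convex, it follows that the open set $\pi_\ee(\Omega)$ lies in the interior of $\overline{A_\ee}$, which by convexity is the interior of $A_\ee$.

Given $x_0\in\Omega$, choose $r>0$ with $B_{4r}(x_0)\subset\Omega$. Then, for a.e.\ $\ee$, the ball $\pi_\ee(B_{3r}(x_0))$ is contained in $A_\ee^r$, so $w_\ee$ is $C_r$-Lipschitz on it. By Lemma \ref{lem:local}, $\one_E$ is a.e.\ constant near each point of $\Omega$. As $\Omega$ is connected, $\one_E$ is a.e.\ constant in $\Omega$, and the constant is $1$ because $|E\cap\Omega|=|E|>0$. So $E$ coincides with the convex set $\Omega$ up to a set of measure zero.
\end{proof}

For the corollary, the only point to check is that log-concavity gives Lipschitz bounds that do not depend on the direction.

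\begin{proof}[Proof of Corollary \ref{cor:log}]
Assume $|E|>0$, define $F$ and $\Omega$ as above, and fix $x_0\in\Omega$. Choose finitely many points $p_i\in F$ whose convex hull contains a ball $B_{5r}(x_0)$. By \eqref{eq:mass} there is $m>0$, independent of $\ee$, such that each $\pi_\ee(B_r(p_i))$ contains a point $q_i$ with $w_\ee(q_i)\geq m$. Since $|q_i-\pi_\ee(p_i)|<r$, a comparison of support functions shows that the convex hull of the $q_i$ contains $\pi_\ee(B_{4r}(x_0))$. If $w_\ee$ is log-concave, we deduce that $m\leq w_\ee\leq D:=\operatorname{diam}E$ on this ball. On the smaller ball $\pi_\ee(B_{3r}(x_0))$ the concave function $\log w_\ee$ then has Lipschitz constant at most $r^{-1}\log(D/m)$, and $w_\ee$ has Lipschitz constant at most $Dr^{-1}\log(D/m)$. Thus Lemma \ref{lem:local} applies at every $x_0\in\Omega$, and we conclude as before.
\end{proof}

\end{document}
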